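\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{lm}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defin]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\btimes}{\mathbin{\hat{\otimes}}}
\newcommand{\vtimes}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{\iota}
\newcommand{\cop}{\mathrm{cop}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Regularity and obstructions]{Regularity and obstructions for bornological quantum groups}
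\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L67, 20G42, 16T05, 46A17}
\keywords{Bornological quantum groups, locally compact quantum groups, regularity, Kac algebras, Rieffel deformation}

\begin{abstract}
Voigt's bornological quantum groups play the role of algebras of test functions. Rivet and Yuncken showed that such an algebra, if it has an involution, a positive integral and scaling constant $1$, completes to a locally compact quantum group. We remove the assumption on the scaling constant and prove that the completion is always regular in the sense of Baaj and Skandalis. In particular, not every locally compact quantum group arises in this way. We then show that regularity is not sufficient: there are unimodular Kac algebras, deforming a six-dimensional solvable Lie group, which do not come from any bornological quantum group. The main tool is that the complex powers of the modular element of every quotient quantum group are bornological multipliers.
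\end{abstract}

\maketitle

\section{Introduction}

The axioms of Kustermans and Vaes \cite{KV,KVvN} describe a locally compact quantum group through operator algebras, which generalize $C_0(G)$ and $L^\infty(G)$. For computations one would also like an analogue of $C_c^\infty(G)$, on which the integral, counit and antipode are everywhere defined. Van Daele's algebraic quantum groups \cite{VD} are algebras of this kind, and Kustermans and Van Daele \cite{KvD} showed how to complete them. They do not cover the classical Lie groups, however, and this led Voigt \cite{Born} to the larger class of bornological quantum groups.

Rivet and Yuncken \cite{RY} added an involution and a positive integral to Voigt's axioms. Their main theorem states that a bornological quantum group with scaling constant $1$ completes to a locally compact quantum group. They expected the restriction on the scaling constant to be inessential. They also noted that the opposite passage, from the Kustermans--Vaes axioms to an algebra of test functions, was an open problem.

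Our first result drops the hypothesis of their theorem and strengthens its conclusion.

\begin{thm}\label{thm:A}
Let $\sA$ be a bornological quantum group with positive left integral $\phi$ and arbitrary scaling constant. Then $\sA$ acts by bounded operators on the GNS space of $\phi$, and its norm closure is a reduced $C^*$-algebraic quantum group whose left Haar weight extends $\phi$. This quantum group is regular in the sense of Baaj and Skandalis.
\end{thm}

We call a locally compact quantum group \emph{bornological} if it is isomorphic to one obtained in this way. By Theorem \ref{thm:A}, the non-regular quantum groups, such as the quantum $E(2)$ group \cite{Baaj} and the examples of \cite{BSV}, are not bornological.

The natural guess is then that the bornological quantum groups are exactly the regular ones, or at least that they include all Kac algebras. Our second result disproves both statements.

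\begin{thm}\label{thm:B}
Let $G=\RR^2\rtimes\RR$, where $s\in\RR$ acts by $\operatorname{diag}(e^s,e^{-s})$. There is a family $(\GG_\theta)_{\theta\in\RR}$ of unimodular Kac algebras with $\GG_0=G\times G$ such that $\GG_\theta$ is bornological if and only if $\theta=0$.
\end{thm}

The $\GG_\theta$ are Rieffel deformations \cite{Rieffel,EV,Kasprzak,FV}. They are regular, and their modular groups, scaling groups and modular elements are trivial, as are those of their duals. The obstruction comes from their non-unimodular \emph{quotients}, through the following theorem. For $\QQ=\GG$ and scaling constant $1$, it is contained in \cite[Theorem 1.2]{RY}.

\begin{thm}\label{thm:C}
Let $\GG$ be the completion of a bornological quantum group $\sA$, and let $\QQ$ be any locally compact quantum group which is a quotient of $\GG$. Then every complex power of the modular element of $\QQ$ restricts to a bornological multiplier of $\sA$.
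\end{thm}

No compatibility between $\QQ$ and $\sA$ is assumed here.

\medskip

Section \ref{sec:bqg} collects the definitions and the known facts that we use. Section \ref{sec:lcqg} proves Theorem \ref{thm:A}. It begins as in \cite{KvD,RY}, but obtains the right Haar weight from a single polar decomposition, so that no information on the scaling constant is needed. Section \ref{sec:quot} proves Theorem \ref{thm:C}, and Section \ref{sec:kac} proves Theorem \ref{thm:B}.

One question of \cite{RY} remains open: we have not been able to decide whether the scaling constant of a bornological quantum group is always $1$. None of the theorems above depends on the answer. Theorem \ref{thm:scaling} gives a positive answer under a growth condition on a single element, extending the result of De Commer and Van Daele \cite{DCVD} for algebraic quantum groups.

\section{Bornological and locally compact quantum groups}\label{sec:bqg}

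\subsection{Definitions}

Bornological vector spaces are complex, convex and complete. Bounded linear maps on the completed tensor product $V\btimes V$ correspond to bounded bilinear maps, so identities between them can be tested on simple tensors. Every bounded subset of $V\btimes V$ consists of sums
\begin{equation}\label{eq:expansion}
 \sum_i\alpha_i\,p_i\otimes q_i,\qquad \sum_i|\alpha_i|\le1,
\end{equation}
with all the $p_i,q_i$ in one bounded subset of $V$. All expansions of tensors below are of this kind.

Since $V$ is an inductive limit of Banach spaces, the closed graph theorem holds in the following form. If a bounded map $f$ from $V$ to a Hilbert space takes values in the domain of a closed operator $T$, then $Tf$ is bounded.

We follow \cite{RY} in writing $a\mapsto\bar a$ for the involution and $\sM(\sA)$ for the multiplier algebra.

\begin{defin}[\cite{Born,RY}]
A \emph{bornological quantum group} is a nonzero essential bornological $*$-algebra $\sA$ with the approximation property, equipped with the following data.
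\begin{enumerate}
\item An essential coassociative $*$-homomorphism $\Delta:\sA\to\sM(\sA\btimes\sA)$ such that the Galois maps
\begin{align*}
 \gamma_l(a\otimes b)&=\Delta(a)(b\otimes1),&\gamma_r(a\otimes b)&=\Delta(a)(1\otimes b),\\
 \rho_l(a\otimes b)&=(a\otimes1)\Delta(b),&\rho_r(a\otimes b)&=(1\otimes a)\Delta(b)
\end{align*}
are bornological automorphisms of $\sA\btimes\sA$.
\item A faithful positive bounded functional $\phi$ with $(\id\btimes\phi)\Delta(a)=\phi(a)1$.
\end{enumerate}
\end{defin}

The next facts are in \cite[Sections 4 and 5]{Born} and \cite[Section 2]{RY}, and hold for any scaling constant. There is a nonzero bounded counit $\epsilon$, and $(\epsilon\btimes\id)\gamma_r$ is the multiplication map. The antipode $S$ is a bornological anti-automorphism with $\overline{S(a)}=S^{-1}(\bar a)$. The bornological multiplicative unitary $\sW=(S^{-1}\btimes\id)\rho_l(S\btimes\id)$ satisfies, in Sweedler notation,
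\[
 \sW(a\otimes b)=S^{-1}(b_{(1)})a\otimes b_{(2)},\qquad \sW^{-1}(a\otimes b)=\Delta(b)(a\otimes1).
\]
There are a bounded automorphism $\sigma$ and an invertible multiplier $\delta_\sA$ such that
\[
 \phi(ab)=\phi(b\sigma(a)),\qquad(\phi\btimes\id)\Delta(a)=\phi(a)\delta_\sA,\qquad\phi(S(a))=\phi(a\delta_\sA).
\]
The \emph{scaling constant} $\mu$ is defined by $\mu\phi(a)=\phi(S^2(a))=\phi(\delta_\sA^{-1}a\delta_\sA)$.

Choose $e_0\in\sA$ with $\epsilon(e_0)=1$. Then
\[
 D:\sA\to\sA\btimes\sA,\qquad D(a)=\gamma_r^{-1}(e_0\otimes a),
\]
is a bounded linear section of the multiplication. By \eqref{eq:expansion} and polarization, every element of $\sA$ is therefore a linear combination of four elements of the form
\begin{equation}\label{eq:squares}
 \sum_i\alpha_i\bar d_id_i,\qquad \alpha_i\ge0,\quad\sum_i\alpha_i\le1,\quad (d_i)\text{ bounded}.
\end{equation}
In particular $\phi(\bar a)=\overline{\phi(a)}$.

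\subsection{The operator algebraic framework}

Inner products are linear in the second variable, and $\omega_{\xi,\eta}(x)=\ip{\xi}{x\eta}$.

A locally compact quantum group $\GG$ is a von Neumann algebra $L^\infty(\GG)$ with a normal unital coassociative coproduct, admitting normal semifinite faithful weights $\varphi$ and $\psi$ which are left and right invariant, respectively \cite{KVvN}. Its multiplicative unitary is given by
\[
 W^*(\Lambda_\varphi(x)\otimes\Lambda_\varphi(y))=\Lambda_{\varphi\otimes\varphi}(\Delta(y)(x\otimes1)).
\]
The norm closure $C_0(\GG)$ of the slices $(\id\otimes\omega)(W)$, with $\omega$ normal, is a reduced $C^*$-algebraic quantum group \cite[Section 1]{KVvN}. The dual $L^\infty(\hat\GG)$ is the $\sigma$-weak closure of the slices $(\omega\otimes\id)(W^*)$, and its coproduct satisfies $(\id\otimes\hat\Delta)(W^*)=W_{12}^*W_{13}^*$.

The modular element $\delta$ is a nonsingular positive self-adjoint operator affiliated with $L^\infty(\GG)$. By \cite[Section 7]{KV}, we have $\Delta(\delta^{it})=\delta^{it}\otimes\delta^{it}$, and $\sigma^\varphi_t(\delta)=\nu^t\delta$ for a constant $\nu>0$. Moreover,
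\begin{equation}\label{eq:modular}
 \varphi((\id\otimes\omega)\Delta(x))=\omega(\delta)\varphi(x),\qquad
 \psi((\omega\otimes\id)\Delta(x))=\omega(\delta^{-1})\psi(x)
\end{equation}
for positive $x\in C_0(\GG)$ and positive normal $\omega$, whenever both factors on the right are finite. The second formula is the image of the first under the unitary antipode.

Let $\Sigma$ denote the flip. One calls $\GG$ \emph{regular} if the norm closure of the slices $(\id\otimes\omega)(\Sigma W)$ is the algebra of compact operators \cite{BS}. A \emph{unimodular Kac algebra} is a locally compact quantum group in which one trace serves as both $\varphi$ and $\psi$. This class is closed under duality \cite{ES}, and its members are regular \cite[Section 3]{BS}.

\section{From bornological to regular quantum groups}\label{sec:lcqg}

Throughout Sections \ref{sec:lcqg} and \ref{sec:quot}, $\sA$ is an arbitrary bornological quantum group.

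\subsection{The left regular representation}

Let $\Lambda:\sA\to H$ be the GNS map of $\phi$, so that $\ip{\Lambda a}{\Lambda b}=\phi(\bar ab)$. It is bounded and injective. We have bounded linear maps with dense range
\begin{align*}
 \Lambda_2&:\sA\btimes\sA\to H\otimes H,&\Lambda_2(f\otimes g)&=\Lambda f\otimes\Lambda g,\\
 \Omega&:\sA\btimes\sA\to B(H)_*,&\Omega(f\otimes g)&=\omega_{\Lambda\bar f,\Lambda g}.
\end{align*}
The first step is the same as in \cite{KvD,RY}. We include the argument.

\begin{prop}\label{prop:W}
There is a multiplicative unitary $W$ on $H\otimes H$ with $W\Lambda_2=\Lambda_2\sW$. The formula $m(a)\Lambda b=\Lambda(ab)$ defines a bounded nondegenerate $*$-representation $m:\sA\to B(H)$. The set $m(\sA)$ is a norm dense subset of $\{(\id\otimes\omega)(W)\mid\omega\in B(H)_*\}$.
\end{prop}

\begin{proof}
Left invariance gives
\[
 (\phi\btimes\phi)\big((\bar a\otimes1)\Delta(\bar bd)(c\otimes1)\big)=\phi(\bar ac)\phi(\bar bd).
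\]
So the bijection $\sW^{-1}$ is isometric, and $W$ is a well-defined unitary. The pentagon equation holds because $\sW_{23}^{-1}\sW_{13}^{-1}\sW_{12}^{-1}$ and $\sW_{12}^{-1}\sW_{23}^{-1}$ both send $a\otimes b\otimes c$ to $c_{(1)}b_{(1)}a\otimes c_{(2)}b_{(2)}\otimes c_{(3)}$.

Next, we have
\[
 \ip{\Lambda k\otimes\Lambda\bar f}{W(\Lambda b\otimes\Lambda g)}=(\phi\btimes\phi)\big((\bar k\otimes1)\Delta(f)(b\otimes g)\big).
\]
Hence $(\id\otimes\Omega(X))(W)$ extends $m((\id\btimes\phi)\gamma_r(X))$ for every $X\in\sA\btimes\sA$. Taking $X=\gamma_r^{-1}(a\otimes c)$ with $\phi(c)=1$, we see that $m$ is bounded and that $m(\sA)$ is exactly the set of these slices. Nondegeneracy follows from \eqref{eq:squares}.
\end{proof}

Put $M=m(\sA)''$ and $\Delta(x)=W^*(1\otimes x)W$ for $x\in M$. The slices of $W$ are $\sigma$-weakly dense in $M$, so $W\in M\vtimes B(H)$. The pentagon equation reads
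\begin{equation}\label{eq:pentagon}
 (\Delta\otimes\id)(W)=W_{13}W_{23}.
\end{equation}
It follows that $\Delta$ maps $M$ into $M\vtimes M$ and is coassociative. Since $\sW^{-1}((1\otimes a)X)=\Delta(a)\sW^{-1}X$, it extends the bornological coproduct:
\begin{equation}\label{eq:extends}
 \Delta(m(a))\Lambda_2(X)=\Lambda_2(\Delta(a)X),\qquad a\in\sA,\ X\in\sA\btimes\sA.
\end{equation}

\subsection{The Haar weights}

The identity $\ip{\Lambda b}{\Lambda\bar a}=\ip{\Lambda a}{\Lambda\sigma(\bar b)}$ shows that $\Lambda a\mapsto\Lambda\bar a$ is closable. Write $T=J\nabla^{1/2}$ for its closure. Then $\nabla\Lambda a=\Lambda\sigma(a)$, and $\Lambda(\sA)$ is a left Hilbert algebra.

Let $\varphi$ be the associated normal semifinite faithful weight on $M$. By \cite[Theorems VI.1.26 and VII.2.5]{Tak}, its GNS map satisfies $\Lambda_\varphi(m(a))=\Lambda a$. Moreover, each $x\in\mathfrak N_\varphi$ is the strong limit of a bounded sequence $m(a_n)$ with $\Lambda a_n\to\Lambda_\varphi(x)$. Recall also that the graph of $\Lambda_\varphi$ is closed for the $\sigma$-weak and weak topologies. By normality and \eqref{eq:squares}, each $m(a)$ is integrable and $\varphi(m(a))=\phi(a)$.

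\begin{prop}\label{prop:left}
The weight $\varphi$ is left invariant.
\end{prop}

\begin{proof}
We claim that for $x\in\mathfrak N_\varphi$ and $\omega\in M_*$, the element $(\omega\otimes\id)\Delta(x)$ lies in $\mathfrak N_\varphi$ and
\[
 \Lambda_\varphi((\omega\otimes\id)\Delta(x))=(\omega\otimes\id)(W^*)\Lambda_\varphi(x).
\]
Suppose first that $x=m(a)$ and $\omega=\omega_{\Lambda f,\Lambda g}$. By \eqref{eq:extends}, $(\omega\otimes\id)\Delta(x)=m(c)$, where $c=(\phi\btimes\id)((\bar f\otimes1)\Delta(a)(g\otimes1))$. Both sides then equal $\Lambda c$. The general case follows by approximating $\omega$ and then $x$, using the closedness of $\Lambda_\varphi$.

Now let $\xi\in H$, let $(e_i)$ be an orthonormal basis, and put $y_i=(\omega_{e_i,\xi}\otimes\id)\Delta(x)$. Then $(\omega_{\xi,\xi}\otimes\id)\Delta(x^*x)=\sum_iy_i^*y_i$, and so
\[
 \varphi\big((\omega_{\xi,\xi}\otimes\id)\Delta(x^*x)\big)=\sum_i\|\Lambda_\varphi(y_i)\|^2=\|W^*(\xi\otimes\Lambda_\varphi(x))\|^2=\|\xi\|^2\varphi(x^*x).
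\]
As $M$ is in standard form, every positive normal functional is some $\omega_{\xi,\xi}$.
\end{proof}

For the right Haar weight we use the polar decomposition method of \cite{KV,KVvN}. See also \cite{VD3} for the algebraic case.

\begin{prop}\label{prop:right}
There is a $*$-anti-automorphism $R$ of $M$ with $(R\otimes R)\Delta=\Delta^\cop R$. Consequently $\varphi\circ R$ is right invariant.
\end{prop}

\begin{proof}
From $\phi(\,\cdot\,\delta_\sA)=\phi\circ S$ we get
\[
 \ip{\Lambda b}{\Lambda(S^{-1}(\bar a)\delta_\sA)}=\phi(\bar aS(\bar b))=\ip{\Lambda a}{\Lambda S(\bar b)}.
\]
Thus $\Lambda a\mapsto\Lambda(S^{-1}(\bar a)\delta_\sA)$ has a closure $\hat T$, and both $\hat T$ and its adjoint have dense range. The polar part $\hat J$ of $\hat T$ is therefore anti-unitary.

The expansions \eqref{eq:expansion} converge in the graph norm of the closed operator $\hat T\otimes T$. So $\Lambda_2(\sA\btimes\sA)$ is a core for this operator, and $W$ maps this core onto itself. On it we have
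\begin{align*}
 (\hat T\otimes T)W^*\Lambda_2(a\otimes b)&=\Lambda_2\big(S^{-1}(\bar b_{(1)})S^{-1}(\bar a)\delta_\sA\otimes\bar b_{(2)}\big)\\
 &=W(\hat T\otimes T)\Lambda_2(a\otimes b).
\end{align*}
Hence $(\hat T\otimes T)W^*=W(\hat T\otimes T)$. Uniqueness of the polar decomposition gives $(\hat J\otimes J)W^*=W(\hat J\otimes J)$.

Define anti-automorphisms of $B(H)$ by $R(x)=\hat Jx^*\hat J^{-1}$ and $\hat R(x)=Jx^*J$. We have shown that $(R\otimes\hat R)(W)=W$, and slicing gives $R(M)=M$. Applying $R\otimes R\otimes\hat R$ to \eqref{eq:pentagon} yields
\[
 ((R\otimes R)\Delta\otimes\hat R)(W)=W_{23}W_{13}=(\Delta^\cop\otimes\id)(W)=(\Delta^\cop R\otimes\hat R)(W).
\]
Slicing the last leg proves the result.
\end{proof}

Thus $(M,\Delta)$ is a locally compact quantum group $\GG$, which we call the \emph{completion} of $\sA$. By \eqref{eq:extends} its multiplicative unitary is $W$. By Proposition \ref{prop:W}, $C_0(\GG)$ is the norm closure of $m(\sA)$.

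\subsection{Regularity}

The next proposition completes the proof of Theorem \ref{thm:A}. Its algebraic counterpart is well known, see \cite[Section 7.3]{Tim}.

\begin{prop}
The completion $\GG$ is regular.
\end{prop}

\begin{proof}
Let $\Theta(p\otimes q)$ be the rank one operator $\xi\mapsto\ip{\Lambda\bar p}{\xi}\Lambda q$. This defines a bounded map $\Theta$ from $\sA\btimes\sA$ to the compact operators, with dense range. Consider the bornological automorphism
\[
 \Gamma=(S^{-1}\btimes\id)\sW^{-1}(S\btimes\id):\ f\otimes g\longmapsto fS^{-1}(g_{(1)})\otimes g_{(2)}.
\]
For $b,k,f,g\in\sA$ we have
\begin{align*}
 \ip{\Lambda k}{(\id\otimes\Omega(f\otimes g))(\Sigma W)\Lambda b}
 &=\ip{\Lambda\bar f\otimes\Lambda k}{W(\Lambda b\otimes\Lambda g)}\\
 &=\phi(fS^{-1}(g_{(1)})b)\,\phi(\bar kg_{(2)})\\
 &=\ip{\Lambda k}{\Theta(\Gamma(f\otimes g))\Lambda b}.
\end{align*}
Therefore $(\id\otimes\Omega(X))(\Sigma W)=\Theta(\Gamma X)$ for all $X\in\sA\btimes\sA$. Since $\Gamma$ is surjective and $\Omega$ and $\Theta$ have dense range, the result follows.
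\end{proof}

\section{Quotients and their modular elements}\label{sec:quot}

\subsection{Slices of the coproduct}

For $a,b,c\in\sA$ we have
\[
 \ip{\Lambda\sigma(\bar c)}{m(a)\Lambda b}=\phi(abc).
\]
Composing $b\otimes c\mapsto\omega_{\Lambda\sigma(\bar c),\Lambda b}$ with the section $D$, we obtain a bounded linear map $a\mapsto\hat a$ from $\sA$ to $M_*$ such that
\begin{equation}\label{eq:hat}
 \hat a(m(b))=\phi(ba),\qquad\widehat{bc}=\omega_{\Lambda\sigma(\bar c),\Lambda b},\qquad\hat a(1)=\phi(a).
\end{equation}
In particular the functionals $\hat a$ separate the points of $M$.

The following lemma is an explicit form of \cite[Lemma 7.6]{KvD} and of its bornological version in \cite[Section 3.2]{RY}.

\begin{lm}\label{lem:slice}
Let $y\in M$.
\begin{enumerate}
\item For every $q\in\sA$, the operator $(\id\otimes\hat q)\Delta(y)$ maps $\Lambda(\sA)$ into itself.
\item If $a,e\in\sA$ and $\Delta(a)(e\otimes1)=\sum_i\alpha_ip_i\otimes q_i$, then
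\begin{equation}\label{eq:key}
 \hat a(y)\,\Lambda e=\sum_i\alpha_i\,(\id\otimes\hat q_i)(\Delta(y))\,\Lambda p_i.
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
Write $\phi^y$ for the bounded functional $a\mapsto\hat a(y)$. Both assertions follow from the identity
\[
 (\id\otimes\hat q)(\Delta(y))\Lambda p=\Lambda\big((\id\btimes\phi^y)\sW(p\otimes q)\big).
\]
Its two sides are normal in $y$, so we may take $y=m(c)$. By \eqref{eq:extends}, the left side is then $\Lambda((\id\btimes\phi)(\Delta(c)X))$ with $X=p\otimes q$. Both sides are now bounded linear functions of $X\in\sA\btimes\sA$, and it suffices to compare them at $X=\sW^{-1}(e\otimes a)=\Delta(a)(e\otimes1)$. There both equal $\phi(ca)\Lambda e$, by left invariance.
\end{proof}

\subsection{Complex powers of group-like elements}

We first show that a domain condition for one power of a group-like element is enough to control all of its powers. The argument develops the treatment of the modular element in \cite{KvD,DCVD,RY}.

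\begin{prop}\label{prop:grouplike}
Let $h$ be a nonsingular positive self-adjoint operator affiliated with $M$, such that $\Delta(h^{it})=h^{it}\otimes h^{it}$ for $t\in\RR$. Suppose that $\Lambda(\sA)\subset\Dom(h^r)$ for one real $r\ne0$. Then for each $z\in\CC$ there is a multiplier $h^z_\sA\in\sM(\sA)$ with $h^z\Lambda a=\Lambda(h^z_\sA a)$ for all $a\in\sA$.
\end{prop}

\begin{proof}
Replacing $h$ by $h^r$, we may take $r=1$. The map $h\Lambda$ is bounded by the closed graph theorem. On the strip $0\le\operatorname{Re}z\le1$ we have $\|h^z\Lambda b\|\le\|\Lambda b\|+\|h\Lambda b\|$. For $z$ in this strip, let $\phi_z$ be the composition of $D$ with
\[
 b\otimes c\longmapsto\ip{\Lambda\sigma(\bar c)}{h^z\Lambda b}.
\]
The functions $z\mapsto\phi_z(a)$ are continuous on the strip, holomorphic inside it, and uniformly bounded for $a$ in a bounded set. Such functions are determined by their values on $i\RR$, and $\phi_{it}(a)=\hat a(h^{it})$. By \eqref{eq:hat}, it follows that $\phi_z(bc)=\ip{\Lambda\sigma(\bar c)}{h^z\Lambda b}$. In particular $\phi_z\neq0$.

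Let $\eta\in\Dom(h^{-1})$. Formula \eqref{eq:key} with $y=h^{it}$ shows that
\[
 \phi_z(a)\ip{h^{-\bar z}\eta}{\Lambda e}=\ip{\eta}{\Lambda\big((\id\btimes\phi_z)(\Delta(a)(e\otimes1))\big)}
\]
for $z\in i\RR$, and hence on the whole strip. Fix $z$ and choose $a$ with $\phi_z(a)=1$. Since $\Dom(h^{-1})$ is a core for $h^{-\bar z}$, we obtain $\Lambda e\in\Dom(h^{-z})$ and
\[
 h^{-z}\Lambda e=\Lambda\big((\id\btimes\phi_z)(\Delta(a)(e\otimes1))\big).
\]
Thus $h^{-z}$ restricts to a bounded left multiplier of $\sA$. The same argument now applies to $h^{-1}$ in place of $h$. By composition, every $h^z$ with $z\in\CC$ restricts to a bounded left multiplier $L_z$.

Finally, put $R_z(a)=\overline{L_{\bar z}(\bar a)}$. Then
\[
 \ip{\Lambda c}{\Lambda(R_z(a)b)}=\ip{h^{\bar z}\Lambda(\bar ac)}{\Lambda b}=\ip{\Lambda c}{\Lambda(aL_z(b))},
\]
so $(L_z,R_z)$ is a two-sided multiplier.
\end{proof}

\subsection{The modular element of a quotient}

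\begin{defin}
A \emph{quotient} of $\GG$ is a locally compact quantum group $\QQ$ together with an injective normal unital $*$-homomorphism $L^\infty(\QQ)\to L^\infty(\GG)$ which intertwines the coproducts.
\end{defin}

Equivalently, $\hat\QQ$ is a closed quantum subgroup of $\hat\GG$ in the sense of Vaes. We regard $N=L^\infty(\QQ)$ as a subalgebra of $M$, and $\delta_\QQ$ as an operator on $H$. For $y\in N$, put
\[
 \|y\|_2=\psi_\QQ(yy^*)^{1/2},
\]
where $\psi_\QQ$ is the right Haar weight of $\QQ$.

A slice $y'=(\id\otimes\omega_{v,w})(Y)$ satisfies $y'y'^*\le\|w\|^2(\id\otimes\omega_{v,v})(YY^*)$, and similarly in the other leg. So if $\|y\|_2<\infty$, right invariance and \eqref{eq:modular} give
\begin{align}
 \|(\id\otimes\omega)\Delta(y)\|_2&\le\|\omega\|\,\|y\|_2,\label{eq:est1}\\
 \|(\omega_{v,w}\otimes\id)\Delta(y)\|_2&\le\|\delta_\QQ^{-1/2}v\|\,\|w\|\,\|y\|_2.\label{eq:est2}
\end{align}
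Here $\omega\in M_*$, $v\in\Dom(\delta_\QQ^{-1/2})$ and $w\in H$. In \eqref{eq:est2} we take $y\in C_0(\QQ)$.

The next lemma transfers an estimate from one well-chosen vector, which need not lie in $\Lambda(\sA)$, to all of $\sA$. This is the idea behind the minimality of Feichtinger's algebra \cite{Fei}.

\begin{lm}\label{lem:L2}
For each bounded set $B\subset\sA$ there is a constant $C_B$ such that $|\hat a(y)|\le C_B\|y\|_2$ for all $a\in B$ and all $y\in N$ with $\|y\|_2<\infty$.
\end{lm}

\begin{proof}
Choose a nonzero positive normal functional on $N$ dominated by $\psi_\QQ$. It extends to a positive normal functional on $M$, which has the form $\omega_{v,v}$. Then $v\ne0$, and $\|y^*v\|\le\|y\|_2$ for all $y\in N$.

Choose $e\in\sA$ with $\ip{v}{\Lambda e}=1$. Pairing \eqref{eq:key} with $v$ and using \eqref{eq:est1}, we get
\[
 |\hat a(y)|\le\sum_i|\alpha_i|\,\|(\id\otimes\hat q_i)\Delta(y)\|_2\,\|\Lambda p_i\|\le\|y\|_2\sum_i|\alpha_i|\,\|\hat q_i\|\,\|\Lambda p_i\|.
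\]
The set $\Delta(B)(e\otimes1)$ is bounded, so by \eqref{eq:expansion} the last sum can be bounded independently of $a\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Fix a nonzero $y\in C_0(\QQ)$ with $\|y\|_2<\infty$, and fix $a\in\sA$ with $\hat a(y)=1$. Let $e\in\sA$ be arbitrary. For $v\in\Dom(\delta_\QQ^{-1/2})$, formula \eqref{eq:key} gives
\[
 \ip{v}{\Lambda e}=\sum_i\alpha_i\,\hat q_i\big((\omega_{v,\Lambda p_i}\otimes\id)\Delta(y)\big).
\]
Apply Lemma \ref{lem:L2} to the bounded set $\{q_i\}$, and then use \eqref{eq:est2}. We obtain
\[
 |\ip{v}{\Lambda e}|\le C\|\delta_\QQ^{-1/2}v\|
\]
with $C$ independent of $v$. In other words, $|\ip{\delta_\QQ^{1/2}u}{\Lambda e}|\le C\|u\|$ for every $u\in\Dom(\delta_\QQ^{1/2})$. Hence $\Lambda e\in\Dom(\delta_\QQ^{1/2})$, and Proposition \ref{prop:grouplike} applies to $h=\delta_\QQ$.
\end{proof}

\subsection{The scaling constant}

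Take $\QQ=\GG$. We now know that $\Lambda(\sA)\subset\Dom(\delta)$, so we may apply the first formula of \eqref{eq:modular} to $x=m(\bar aa)$ and $\omega=\omega_{\Lambda b,\Lambda b}$. Since $\varphi$ extends $\phi$, this gives
\[
 \phi(\bar aa)\,\phi(\bar b\delta_\sA b)=\phi(\bar aa)\ip{\Lambda b}{\delta\Lambda b}.
\]
By polarization, $\delta\Lambda b=\Lambda(\delta_\sA b)$.

\begin{thm}\label{thm:scaling}
Suppose there are a nonzero $a\in\sA$ and constants $C,k>0$ such that $\|\Lambda(\delta_\sA^na)\|\le Cn^{kn}$ for all $n\ge1$. Then $\nu=1$ and $\mu=1$.
\end{thm}

\begin{proof}
Assume $\nu\neq1$. Put $\xi=\Lambda a$, and choose $r>0$ with $\eta=1_{[r,\infty)}(\delta)\xi\ne0$. Since $\sigma$ is bijective, $\xi$ lies in the domain of every power of $\nabla$. Thus $F(z)=\ip{\eta}{\nabla^{iz}\xi}$ is entire and bounded on horizontal strips, with $F(0)\neq0$.

The relation $\delta^n\nabla^{it}=\nu^{-nt}\nabla^{it}\delta^n$ gives
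\[
 |F(t)|\le C\|\eta\|\Big(\frac{n^k}{r\nu^t}\Big)^n,\qquad t\in\RR,\ n\ge1.
\]
When $\nu^t$ is large, take $n=\lfloor(r\nu^t/2)^{1/k}\rfloor$. We get $\log|F(t)|\le C'-c\,\nu^{t/k}$ on a half-line, for some $c>0$. On the other hand, Jensen's inequality for the strip $0\le\operatorname{Im}z\le L$ gives
\[
 \int_\RR\log|F(t)|\,e^{-\pi|t|/L}\,dt>-\infty.
\]
This is a contradiction once $\pi/L\le|\log\nu|/k$. Hence $\nu=1$.

The operators $\nabla$ and $\delta$ therefore commute strongly, and so $\sigma(\delta_\sA b)=\delta_\sA\sigma(b)$. It follows that $\phi(\delta_\sA bc)=\phi(c\delta_\sA\sigma(b))=\phi(bc\delta_\sA)$. Using $D$, we get $\phi(\delta_\sA\,\cdot\,)=\phi(\,\cdot\,\delta_\sA)$, which says that $\mu=1$.
\end{proof}

\begin{rmk}
In an algebraic quantum group the elements $\delta_\sA^na$ span a finite-dimensional space \cite{DCVD}, so their norms grow at most exponentially. The theorem then recovers \cite[Theorem 3.4]{DCVD}.
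\end{rmk}

\section{A Kac algebra which is not bornological}\label{sec:kac}

\subsection{An obstruction from two affine quotients}

Let $Q=\RR\rtimes\RR$ be the $ax+b$ group, with product
\[
 (x,s)(x',s')=(x+e^sx',s+s').
\]
Its left and right Haar measures are $e^{-s}dx\,ds$ and $dx\,ds$, so its modular element is $e^s$. Put $\beta_t(x,s)=(e^tx,s)$.

The Liouville argument below is inspired by Goodman's theorem that the infinite-dimensional irreducible unitary representations of $Q$ have no nonzero entire vectors \cite{Goodman}.

\begin{prop}\label{prop:obstruction}
Let $\GG$ be a locally compact quantum group having $Q$ as a quotient in two ways, through $j_1,j_2:L^\infty(Q)\to L^\infty(\GG)$. Suppose that for some real $\theta\neq0$,
\begin{equation}\label{eq:commutation}
 j_1(e^{its})\,j_2(f)\,j_1(e^{-its})=j_2(f\circ\beta_{\theta t}),\qquad t\in\RR,\ f\in L^\infty(Q).
\end{equation}
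Then $\GG$ is not bornological.
\end{prop}

\begin{proof}
Suppose that $\GG$ is the completion of $\sA$, and let $h=j_1(e^s)$. By Theorem \ref{thm:C}, $\Lambda(\sA)$ lies in the domain of every $h^z$. So for $\xi,\eta\in\Lambda(\sA)$ and $f\in L^\infty(Q)$, the function
\begin{equation}\label{eq:entire}
 t\longmapsto\ip{\xi}{j_2(f\circ\beta_t)\eta}=\ip{h^{-it/\theta}\xi}{j_2(f)h^{-it/\theta}\eta}
\end{equation}
has an entire extension which is bounded on $|\operatorname{Im}t|\le\pi$.

Fix a unit vector $\xi\in\Lambda(\sA)$, and $b\in\sA$ with $\phi(b)=1$. The functional $\hat b\circ j_2$ is a finite complex measure $\kappa$ on $Q$ with $\kappa(Q)=1$. For $r>0$ we have
\[
 (\id\otimes\hat b)\Delta(j_2(e^{irx}))=j_2(e^{irx}k_r),\qquad k_r(s)=\int_Qe^{ire^sx'}\,d\kappa(x',s').
\]
By Lemma \ref{lem:slice}(1), the vector $\eta=j_2(e^{irx}k_r)\xi$ belongs to $\Lambda(\sA)$.

Consider
\[
 F(w)=\ip{\xi}{j_2(e^{iwx}k_r)\xi},\qquad w\in\RR.
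\]
Since $j_2$ is normal, $F$ is the Fourier transform of an integrable function, and so vanishes at infinity. Since $k_r$ is invariant under $\beta$, we have
\[
 F(e^t)=\ip{\xi}{j_2((e^{ix}k_r)\circ\beta_t)\xi},\qquad F(r-e^t)=\ip{\xi}{j_2(e^{-ix}\circ\beta_t)\eta}.
\]
Both functions are of the form \eqref{eq:entire}. Hence $F|_{(0,\infty)}$ has a bounded holomorphic extension to $\CC\setminus(-\infty,0]$, and $F|_{(-\infty,r)}$ has one to $\CC\setminus[r,\infty)$. These two domains cover $\CC$ and have connected intersection, and the extensions agree on $(0,r)$. Thus $F$ extends to a bounded entire function. By Liouville's theorem it is constant, hence zero.

In particular $\ip{\xi}{j_2(k_r)\xi}=0$ for every $r>0$. But $k_r\to1$ boundedly and pointwise as $r\to0$. This gives $\|\xi\|=0$, a contradiction.
\end{proof}

\subsection{Construction of the deformation}

Let $G=\RR^2\rtimes\RR$, with product
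\[
 (x,y,s)(x',y',s')=(x+e^sx',\,y+e^{-s}y',\,s+s').
\]
This group is unimodular. Forgetting $y$ gives a homomorphism onto $Q$, and hence an inclusion $L^\infty(Q)\subset L^\infty(G)$. Conjugation by $u_t=(0,0,t)$ induces $\beta_t$ on $Q$.

Let $\lambda$ and $\rho$ be the left and right regular representations, and write
\[
 \lambda(u_t)=e^{itL},\qquad\rho(u_t)=e^{itL'}.
\]
The operators $L$ and $L'$ commute strongly. The group von Neumann algebra $\sL(G)$ carries the coproduct $\Delta_\sL(\lambda(g))=\lambda(g)\otimes\lambda(g)$ and the bi-invariant Plancherel trace $\tr$. Its GNS space is $L^2(G)$, on which right multiplication by $\lambda(g^{-1})$ acts as $\rho(g)$. The adjoint of its multiplicative unitary is the function $V:g\mapsto\lambda(g)$, viewed in $\sL(G)\vtimes L^\infty(G)$.

For $\theta\in\RR$, put $Z=e^{i\theta L\otimes L}$ and $Z'=e^{i\theta L\otimes L'}$. On $\sL(G)\vtimes\sL(G)$ define
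\[
 \Delta_\theta(a\otimes b)=Z_{23}\,\Delta_\sL(a)_{13}\,\Delta_\sL(b)_{24}\,Z_{23}^*.
\]
This is an instance of the twisting construction of Enock and Vainerman \cite{EV}, which is dual to Rieffel deformation \cite{FV}. We check directly the properties that we need.

\begin{lm}\label{lem:twist}
The pair $(\sL(G)\vtimes\sL(G),\Delta_\theta)$ is a unimodular Kac algebra with Haar weight $\tr\otimes\tr$. Its multiplicative unitary satisfies
\[
 W_\theta^*=Z_{23}V_{24}Z'_{23}V_{13}.
\]
\end{lm}

\begin{proof}
The elements $e^{itL}$ are group-like. So both iterates of $\Delta_\theta$ equal the iterate of $\Delta_0$ conjugated by $Z_{23}Z_{25}Z_{45}$, and $\Delta_\theta$ is coassociative.

Let $X\in\sL(G)\vtimes\sL(G)$ be positive. We compute in extended positive parts. Applying $\tr$ to the fourth leg of $\Delta_\theta(X)$ gives
\[
 Z_{23}\,\Delta_\sL((\id\otimes\tr)(X))_{13}\,Z_{23}^*.
\]
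Over the spectrum of $L$ in the second leg, $Z_{23}$ is a field of unitaries of $\sL(G)$ acting in the third leg. The conjugation therefore disappears when we apply the trace to the third leg, and the result is $(\tr\otimes\tr)(X)1$. This proves left invariance. Right invariance follows in the same way, by integrating the first leg and then the second.

For square-integrable $a,b,a',b'\in\sL(G)$, put $B=\Delta_\sL(a)(a'\otimes1)$. Then
\[
 \Delta_\theta(a\otimes b)(a'\otimes b'\otimes1\otimes1)=Z_{23}\,\Delta_\sL(b)_{24}\,\big(B_{13}Z_{23}^*b'_2\big).
\]
The GNS vector of $B_{13}b'_2$ is obtained from that of $a'\otimes b'\otimes a$ by applying $V_{13}$.

Inserting $Z_{23}^*$ multiplies the second leg on the left and the third leg on the right, which on GNS vectors is $Z'_{23}$. This is immediate when $L$ in the second leg is replaced by a step function of $L$. The general case follows by taking strong limits and using the closedness of the GNS map.

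Finally, multiplying by $\Delta_\sL(b)_{24}$ amounts to tensoring with the GNS vector of $b$ and applying $V_{24}$. The formula follows.
\end{proof}

\begin{defin}
Let $\GG_\theta$ be the dual of $(\sL(G)\vtimes\sL(G),\Delta_\theta)$.
\end{defin}

Each $\GG_\theta$ is a unimodular Kac algebra, and $\GG_0$ is the classical group $G\times G$. Put
\[
 U=e^{-i\theta L\otimes L}\,e^{i\theta L'\otimes L'},
\]
and define two faithful normal representations of $L^\infty(G)$ on $L^2(G)\otimes L^2(G)$ by
\[
 j_1(f)=f\otimes1,\qquad j_2(f)=U(1\otimes f)U^*.
\]
Decompose the first factor over the joint spectrum of $(L,L')$. At the point $(\ell,\ell')$, the operator $j_2(f)$ acts on the second factor as multiplication by
\begin{equation}\label{eq:j2}
 g\longmapsto f(u_{\theta\ell}\,g\,u_{\theta\ell'}).
\end{equation}

\begin{lm}\label{lem:quotients}
The maps $j_1$ and $j_2$ take values in $L^\infty(\GG_\theta)$ and intertwine the coproducts. Their restrictions to $L^\infty(Q)$ satisfy \eqref{eq:commutation}.
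\end{lm}

\begin{proof}
Put $V^{(n)}=(\id\otimes j_n)(V)$ for $n=1,2$. By \eqref{eq:j2}, the operator $Z_{23}V_{24}Z'_{23}$ is $V^{(2)}$ acting in legs $2,3,4$. Treating the legs $3,4$ as a single leg $A$, Lemma \ref{lem:twist} becomes
\[
 W_\theta^*=V^{(2)}_{2A}V^{(1)}_{1A}.
\]
Slicing the first two legs shows that $j_2(f_2)j_1(f_1)\in L^\infty(\GG_\theta)$ for $f_1,f_2$ in the Fourier algebra of $G$. By $\sigma$-weak density, this holds for all $f_1,f_2\in L^\infty(G)$.

Write $\Delta$ for the coproduct of $\GG_\theta$, and let $B$ be a second copy of the leg $A$. Operators in disjoint legs commute, so
\[
 (\id\otimes\Delta)(W_\theta^*)=V^{(2)}_{2A}V^{(1)}_{1A}V^{(2)}_{2B}V^{(1)}_{1B}=\big(V^{(2)}_{2A}V^{(2)}_{2B}\big)\big(V^{(1)}_{1A}V^{(1)}_{1B}\big).
\]
Let $\Delta_Gf(g,g')=f(gg')$. Slicing again gives
\[
 \Delta\big(j_2(f_2)j_1(f_1)\big)=(j_2\otimes j_2)(\Delta_Gf_2)\,(j_1\otimes j_1)(\Delta_Gf_1),
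\]
first on the Fourier algebra and then on $L^\infty(G)$. Taking $f_1=1$ or $f_2=1$ proves the first assertion.

The function $e^{its}$ is a character of $G$. Conjugating by it therefore sends $L$ to $L+t$ and $L'$ to $L'-t$. By \eqref{eq:j2}, conjugation by $j_1(e^{its})$ sends $j_2(f)$ to $j_2(f(u_{\theta t}\,\cdot\,u_{-\theta t}))$. On $L^\infty(Q)$ this is \eqref{eq:commutation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The group $\GG_0$ is the completion of the bornological quantum group $C_c^\infty(G\times G)$, see \cite[Section 9]{Born}. For $\theta\neq0$, Lemma \ref{lem:quotients} and Proposition \ref{prop:obstruction} show that $\GG_\theta$ is not bornological.
\end{proof}

\end{document}
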